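\documentclass[aps,twocolumn,floatfix,amssymb]{revtex4}
\usepackage{amsmath,bm}
\usepackage{hyperref}

\begin{document}

\title{The three-body scattering length of atoms confined in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The strength of the three-body pseudo-potential for bosons in a harmonic waveguide is derived two orders beyond the Born approximation. This accuracy fixes the one-dimensional three-body scattering length $a_3$ together with its prefactor, which is expressed through the three-dimensional scattering length, effective range and scattering hypervolume. At this order $a_3$ depends on the energy: at the dimer threshold, the values that reproduce the two shallow trimers differ by a universal factor $2.08$. The two trimer energies are obtained with the same accuracy and obey a relation that contains no short-range parameter.
\end{abstract}

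\maketitle

\section{Introduction}

Bosonic atoms in a harmonic waveguide are described at low energy by the Lieb-Liniger model \cite{Lie63,Ols98}. The first deviation from this integrable model is a three-body attraction generated by virtual transverse excitations \cite{Mur02,Sin06,Maz08,Tan10}. In one dimension (1D), a zero-range three-body force is characterized by a scattering length $a_3$, and the corresponding three-boson problem was solved in Refs.~\cite{Gui18,Nis18}. For attractive pairs it has two bound states, a shifted McGuire trimer \cite{McG64} and an excited trimer. The same states follow from a dimensional reduction of the three-dimensional (3D) problem \cite{Pri18a}. In Ref.~\cite{Pri19} the three-body force was written as a regularized pseudo-potential, and the agreement between the two approaches was explained by the Born approximation.

The Born approximation gives only the leading term of $\ln a_3$. This term is of order $1/\epsilon^2$, where $\epsilon$ is the ratio of the transverse length to the dimer size. The length $a_3$ is thus left undetermined by an exponentially large factor, and two more orders are needed to remove this uncertainty. The studies above work at the leading order, as does the recent analysis of cluster scattering in Ref.~\cite{Tan26}. Third-order three-body terms have been considered for an isotropic trap \cite{Joh12}, near a two-body zero crossing \cite{Pri_Al21}, and in the Bogoliubov theory of a confined model gas \cite{Ilg18}. The prefactor of $a_3$ requires the fourth order in the scattering length. There, 3D three-body physics enters through the scattering hypervolume $D$ introduced by Tan \cite{Tan08}.

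In this work, the expansion is carried out up to this order. The Skorniakov Ter-Martirosian (STM) equation of the waveguide is given in section \ref{sec:STM}, and the three-body amplitude of the zero-range model in section \ref{sec:zero-range}. The short-distance form of the Lieb-Liniger states is derived in section \ref{sec:short}. It is used in section \ref{sec:beyond} to expand the amplitude of the waveguide, which is matched with the 3D problem in section \ref{sec:3D}. The main result, Eqs.~\eqref{eq:lambda}--\eqref{eq:a3}, follows in section \ref{sec:a3}, and is applied to the trimers in section \ref{sec:trimers}. The calculation is a matched asymptotic expansion in which the omitted terms are estimated by power counting. Throughout, $O(\epsilon^k)$ allows for powers of $\ln|\epsilon|$.

\section{STM equation in the waveguide}
\label{sec:STM}

In this section the equation for three identical bosons of mass $m$ is written with all the transverse channels. The waveguide has the frequency $\omega$ and the length $a_\perp=\sqrt{2\hbar/(m\omega)}$. Unless $a_\perp$ appears explicitly, the units are $\hbar=m=a_\perp=1$, so that $\omega=2$. The interaction has a finite range. Its scattering length $a\neq0$, effective range $r_e$ and hypervolume $D$ are held fixed while $a_\perp\to\infty$. In the present units, $a$, $r_e$ and the range are small quantities of first order, and $D$ is of fourth order.

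The energy measured from the three-atom threshold is $E=-q^2$, with the outgoing-wave prescription in the continuum. Let $f_n(K)$ be the amplitude for a pair to be at contact while the third atom has the relative axial momentum $K$ and occupies the radial state $n$ of zero angular momentum. With $X=q^2+3K^2/4$, the STM equation is \cite{Mor05,Pri18a}
\begin{multline}
-\frac{f_n(K)}{2a}=\left[\frac{\delta_{n0}}{\sqrt X}+b_n(X)\right]f_n(K)\\
+\sum_{n',N}\int\frac{dK'}{2\pi}\frac{4W^N_{nn'}f_{n'}(K')}{4N+q^2+K^2+K'^2+KK'} .
\label{eq:STM}
\end{multline}
The two-body term involves the Hurwitz zeta function,
\begin{equation}
b_n(X)=\frac12\zeta\Big(\frac12,n+\delta_{n0}+\frac X4\Big)+\frac{r_e}{4}(X+4n-2).
\end{equation}
The integer $N\ge\max(n,n')$ labels the transverse energy of the intermediate state. The weights are squared Wigner functions:
\begin{equation}
W^N_{nn'}=\Big[d^{N/2}_{n-\frac N2,n'-\frac N2}\Big(\frac{2\pi}{3}\Big)\Big]^2 ,\quad
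W^N_{n0}=\binom Nn\frac{3^n}{4^N}.
\end{equation}
Equation \eqref{eq:STM} holds at momenta small compared with the inverse range. Larger momenta are dealt with in section \ref{sec:3D}. Below the inverse range, the shape parameter and the higher partial waves contribute only beyond the order considered here.

The wavenumber $\kappa$ of the dimer is the small root of
\begin{equation}
\frac1\kappa=-\frac1{2a}-b_0(\kappa^2),
\label{eq:kappa}
\end{equation}
and the expansion parameter is $\epsilon=\kappa a_\perp\simeq-2a/a_\perp$. The 1D scattering length $a_2=-1/(2a)-b_0(0)$ satisfies $\kappa a_2=1+O(\epsilon^3)$. For $a>0$, $\kappa$ is negative and labels a virtual state. Its sign plays no role before section \ref{sec:trimers}. The energies considered are of the order of $\kappa^2$.

Using Eq.~\eqref{eq:kappa}, one writes Eq.~\eqref{eq:STM} as
\begin{equation}
(1/\kappa-\mathcal K-V)f=0,\qquad V=B+U .
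\end{equation}
The operator $\mathcal K$ acts only in the channel $n=0$ and is the STM operator of the Lieb-Liniger model:
\begin{equation}
\mathcal Kf(K)=\frac{f(K)}{\sqrt X}+\int\frac{dK'}{2\pi}\frac{4f(K')}{q^2+K^2+K'^2+KK'} .
\end{equation}
The operator $B$ is the multiplication by $b_n(X)-b_0(\kappa^2)$, and $U$ is the part $N\ge1$ of the integral term in Eq.~\eqref{eq:STM}. Scalar products are taken with the measure $\sum_n\int dK/(2\pi)$. The resolvent $G=(1/\kappa-\mathcal K)^{-1}$ reduces to $\kappa$ in the channels $n\ge1$. A Lieb-Liniger state is a solution of $\mathcal Kf=f/\kappa$. Its Fourier transform $F(Z)$ is the wavefunction of a pair at contact, with the third atom at the distance $Z$.

\section{Amplitude in the zero-range model}
\label{sec:zero-range}

The three-body pseudo-potential of Ref.~\cite{Pri19} is modeled on the two-dimensional $\Lambda$-potential \cite{Ols02}. Its strength is
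\begin{equation}
g_3(\Lambda)=-\frac{\pi\sqrt3}{\ln(e^\gamma\Lambda a_3/2)},
\label{eq:g3}
\end{equation}
where $\gamma$ is Euler's constant. Let us add it to the Lieb-Liniger model of scattering length $1/\kappa$. With $\chi=1/\sqrt X$, the two-body contact $S_2(K)$ and the three-body contact $S_3$ obey \cite{Gui18,Pri19}
\begin{equation}
\Big(\frac1\kappa-\mathcal K\Big)S_2=-\frac{S_3}{2\kappa}\chi ,\qquad
\frac{S_3}{g_3(q)}=3\kappa\langle\chi|S_2\rangle .
\label{eq:zr}
\end{equation}
For an incoming Lieb-Liniger state $f$, the first equation gives $S_2=f-S_3G\chi/(2\kappa)$.

The constant function $|1\rangle$, which is $\delta(Z)$ in configuration space, satisfies $\mathcal K|1\rangle=3\chi$. This has two consequences:
\begin{equation}
3\kappa\langle\chi|f\rangle=F(0),\qquad 3G\chi=(G/\kappa-1)|1\rangle .
\end{equation}
For $Z\ne0$ the scattered wave is therefore $\tau F(0)G|1\rangle$, with $\tau F(0)=-S_3/(6\kappa^2)$. The transition amplitude toward a state $\tilde f$ of the same energy is $\tau\tilde F(0)^*F(0)$. The second relation in Eq.~\eqref{eq:zr} then gives
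\begin{equation}
\frac1\tau=\frac{2\sqrt3\kappa^2}{\pi}\left[\ln\frac{e^\gamma qa_3}{2}-\Phi\right],
\label{eq:tau-zr}
\end{equation}
where $\Phi=\frac{3\sqrt3\pi}{2}\langle\chi|G|\chi\rangle$ depends only on $x=q/(2\kappa)$. This function was computed in Eqs.~(5) and (6) of Ref.~\cite{Gui18}. For $x>1/2$,
\begin{equation}
\Phi=\frac{2}{x^2-1}\left[\frac{\pi}{3\sqrt3}+\frac{3x^2-1}{\sqrt{4x^2-1}}\arctan\sqrt{\frac{2x+1}{2x-1}}\right].
\label{eq:Phi}
\end{equation}

\section{Lieb-Liniger states at short distance}
\label{sec:short}

The perturbation $V$ probes distances of the order of $a_\perp$, over which the Lieb-Liniger states vary little. In the sector $z_1<z_2<z_3$, such a state $\Psi$ is a finite sum of exponentials. It obeys $\partial_z\Psi=-\kappa\Psi$ at $z=0^+$, both for $z=z_2-z_1$ and for $z=z_3-z_2$. The function $e^{-2\kappa(z_3-z_1)}$ satisfies these two conditions.

Among the homogeneous polynomials of degree one or two in the relative coordinates, only the squared hyper-radius $\rho^2=z^2+4Z^2/3$ has a vanishing normal derivative on both walls of the sector. Hence
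\begin{equation}
\Psi=\Psi(0)\big[e^{-2\kappa(z_3-z_1)}+c\rho^2\big]+O(\rho^3).
\end{equation}
The Schr\"odinger equation at the origin gives $4c=q^2-4\kappa^2$. With the normalization $F(0)=1$, used from now on, one obtains for every state
\begin{equation}
F(Z)=1-2\kappa|Z|+\sigma Z^2+O(|\kappa Z|^3),
\label{eq:F}
\end{equation}
where $\sigma=(2\kappa^2+q^2)/3$.

Let $g(K)$ be a real function, analytic in a strip of width of order one, so that its Fourier transform decays exponentially. Equation \eqref{eq:F} yields
\begin{equation}
\langle g|f\rangle=g(0)+\kappa\langle g|u\rangle-\sigma g''(0)+O(\kappa^3).
\label{eq:test}
\end{equation}
Here $u=4\delta_{n0}/K^2$ is the tail due to the cusp. Products with $u$ are always taken as finite parts:
\begin{equation}
\langle g|u\rangle=4\,\mathcal P\!\!\int\frac{dK}{2\pi}\frac{g(K)-g(0)}{K^2}.
\label{eq:fp}
\end{equation}

The operator $B$ contains the 1D effective range, whose effect on integrability was studied in Ref.~\cite{Kri16}. In the channel $n=0$, one has $B=b'(X-\kappa^2)+\bar b(X)+O(\kappa^4)$, where $\bar b(X)=O(X^2)$ and
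\begin{equation}
b'=-\frac{\zeta(3/2)}{16}+\frac{r_e}{4}.
\end{equation}
In configuration space $X=q^2-\frac34\partial_Z^2$, and the cusp in Eq.~\eqref{eq:F} gives
\begin{equation}
b'(X-\kappa^2)F=3\kappa b'\delta(Z)+b'\big[(X-\kappa^2)F\big]_{Z\ne0}.
\label{eq:range}
\end{equation}
The first term is a three-body contact term.

The second term can be removed by a change of coordinates. For $Z\neq0$, the Schr\"odinger equation allows one to replace $X$ by $\partial_z^2$. At first order in $d=\kappa^2b'$, the pair condition becomes
\begin{equation}
(\partial_z+\kappa)\big[1+d(\partial_z-\kappa)\big]\Psi=0\quad\text{at } z=0^+ .
\end{equation}
This is the Lieb-Liniger condition imposed at $z=d$, and it is solved by $\Psi(z_1,z_2-d,z_3-2d)$. This function has no logarithmic singularity at $\rho=0$, so it contains no point source.

The second term of Eq.~\eqref{eq:range} thus turns the atoms into rods of algebraic length $d$, a known integrable deformation \cite{Car22,Jia20}. It multiplies the scattering amplitudes by phases and leaves the bound states unchanged. Its interference with the other terms is of relative order $\kappa d=O(\epsilon^3)$. In what follows, the coordinates are those in which the rod length has been removed.

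\section{Beyond the Born approximation}
\label{sec:beyond}

In this section the amplitude $\tau=\langle\tilde f|T|f\rangle$ of the waveguide is computed from the series
\begin{equation}
T=V+VGV+VGVGV+\dots
\label{eq:series}
\end{equation}
Terms $O(\kappa^3)$ are dropped. The contribution of very large momenta is postponed to the next section.

At $q=0$, the integral term of Eq.~\eqref{eq:STM} applied to $2\pi\delta(K)\delta_{n0}$ gives
\begin{equation}
v_n(K)=\sum_{N\ge n}\frac{4W^N_{n0}}{4N+K^2}=u_n(K)+h_n(K).
\label{eq:v}
\end{equation}
The function $u$ is the term $N=0$, and $h$ is the smooth remainder. One has $h_0(0)=\ell$, where $\ell=\ln(4/3)$.

Let us begin with the first term of Eq.~\eqref{eq:series}. At small momenta, the kernel of $U$ in the channel $n=0$ is
\begin{equation}
\ell-\frac{\mathcal L}{4}(q^2+K^2+K'^2+KK')+\dots,
\end{equation}
where $\mathcal L=\mathrm{Li}_2(1/4)=\sum_{N\ge1}4^{-N}/N^2$. Equation \eqref{eq:test} is applied to both arguments of this kernel. The linear part of $B$ contributes $3\kappa b'$ by Eq.~\eqref{eq:range}. Since $\bar b$ vanishes as $X^2$, it probes only the tails $\kappa u$ of the two states. It gives $\kappa^2\langle u|\bar b|u\rangle$, which is $\kappa^2\langle u|B|u\rangle$ with the rule of Eq.~\eqref{eq:fp}. Therefore
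\begin{multline}
\langle\tilde f|V|f\rangle=\ell+\kappa\big[2\langle h|u\rangle+3b'\big]+\kappa^2\langle u|V|u\rangle\\
+\frac{\mathcal L}{4}(4\sigma-q^2).
\label{eq:first}
\end{multline}

For the second term, one uses $Vf=h+\kappa Vu+O(\kappa^2)$ and the identity
\begin{equation}
G=\kappa+\kappa^2\mathcal K+\kappa^2\mathcal KG\mathcal K .
\end{equation}
One has $\mathcal Kh=3\ell\chi+\mathcal K(h_0-\ell)$. The last function stays bounded for $K,q\to0$, because $h_0-\ell=O(K^2)$. The quantity $\langle\chi|G|\chi\rangle$ is of order one, and replacing one $\chi$ by a bounded function costs a factor $\kappa$, up to a logarithm. Thus
\begin{multline}
\langle\tilde f|VGV|f\rangle=\kappa\langle h|h\rangle+2\kappa^2\langle h|V|u\rangle\\
+\kappa^2\langle h|\mathcal K|h\rangle+9\kappa^2\ell^2\langle\chi|G|\chi\rangle .
\label{eq:second}
\end{multline}

These estimates show that each factor $GV$ costs $\kappa$ when the intermediate momentum is of order one, and $\kappa^2$ when it is of order $\kappa$. The third term of Eq.~\eqref{eq:series} is then $\kappa^2\langle h|V|h\rangle$, and the following ones are negligible. Summing the three terms, one obtains
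\begin{multline}
\tau=\ell+\kappa(I+3b')+\frac{\mathcal L}{12}(q^2+8\kappa^2)\\
+\kappa^2\Big[\sum_nt_n+\langle h|\mathcal K|h\rangle+\frac{2\sqrt3}{\pi}\ell^2\Phi\Big],
\label{eq:tau}
\end{multline}
where $I=\langle h|h\rangle+2\langle h|u\rangle$ and
\begin{equation}
t_n=\int\frac{dK}{2\pi}\,v_n(K)\,(Vv)_n(K).
\label{eq:tn}
\end{equation}
In Eq.~\eqref{eq:tn} one can set $q=\kappa=r_e=0$. The integral over $K'$ is a convolution of Lorentzians, which gives
\begin{multline}
(Vv)_n=\big[b_n(3K^2/4)-b_0(0)\big]v_n\\
+\sum_{N\ge1}\sum_{n',N'}\frac{8(\mu+\nu)\,W^N_{nn'}W^{N'}_{n'0}}{\mu\nu\,[K^2/4+(\mu+\nu)^2]},
\label{eq:Vv}
\end{multline}
with $\mu=\sqrt{4N+3K^2/4}$ and $\nu=2\sqrt{N'}$. For $N'=0$, the rule of Eq.~\eqref{eq:fp} amounts to removing the pole at $\nu=0$ before taking the limit. The result in Eq.~\eqref{eq:tau} depends on the states only through their energy, as in the zero-range model.

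The term $\langle h|\mathcal K|h\rangle$ is logarithmic in $q$. Only the part $3\ell\chi$ of $\mathcal Kh$ is sensitive to $q$, and for $q\ll\delta\ll1$ the integral of $\chi$ over $|K|<\delta$ is $\frac{2}{\sqrt3\pi}\ln(\sqrt3\delta/q)$. Hence
\begin{equation}
\langle h|\mathcal K|h\rangle=C_0+\frac{2\sqrt3}{\pi}\ell^2\ln\frac{\sqrt3}{q},
\end{equation}
where, with $\mathcal K$ taken at $q=0$,
\begin{equation}
C_0=\lim_{\delta\to0}\left[\int_{|K|>\delta}\frac{dK}{2\pi}\,h_0\,\mathcal Kh_0+\frac{2\sqrt3}{\pi}\ell^2\ln\delta\right].
\label{eq:C0}
\end{equation}

The constant $I$ reduces to a single integral. Each denominator in Eq.~\eqref{eq:v} is written as $\int_0^\infty ds\,e^{-s(N+K^2/4)}$. The sums in $\langle v|v\rangle$ are then performed with
\begin{equation}
\sum_{n,N,N'}W^N_{n0}W^{N'}_{n0}\xi^N\xi'^{N'}=\frac{1}{1-\frac{\xi+\xi'}{4}-\frac{\xi\xi'}{2}},
\end{equation}
where $\xi=e^{-s}$ and $\xi'=e^{-s'}$. The integral over $K$ gives $1/\sqrt{\pi t}$, with $t=s+s'$. The integral over $s$ at fixed $t$ gives
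\begin{equation}
J(t)=\frac2r\left[t+2\ln\frac{2+e^{-t}+r}{3}\right],
\end{equation}
where $r=\sqrt{(1-e^{-t})(4-e^{-t})}$.

The terms with $N=0$ or $N'=0$ contribute $t+2\ell-2\sum_{N\ge1}4^{-N}e^{-Nt}/N$ to $J$. The exponentials in this expression integrate to $-2\,\mathrm{Li}_{3/2}(1/4)$, which is exactly $2\langle h|u\rangle$. Consequently
\begin{equation}
I=\int_0^\infty\frac{dt}{\sqrt{\pi t}}\big[J(t)-t-2\ell\big]\simeq0.966 .
\label{eq:I}
\end{equation}
The numerical value follows from the trapezoidal rule in $\sqrt t$. At $\sqrt t=0,\frac12,\dots,3$, the bracket is $0.7580$, $0.6610$, $0.4257$, $0.1869$, $0.0508$, $0.0080$ and $0.0007$.

\section{Matching with the 3D problem}
\label{sec:3D}

The sum over $t_n$ diverges logarithmically. It is therefore stopped at $n=M$, with $1\ll M\ll1/\kappa^2$. The higher channels describe distances much smaller than $a_\perp$, where the trap plays no role, and their contribution is taken from the free-space problem. The matching follows the logic used for the homogeneous gas in Refs.~\cite{Bra99,Tan08}.

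For $n\gg1$, the weights $W^N_{n0}$ sum to $4/3$ and are peaked at $N=4n/3$. The 3D relative momentum $\mathbf p$ of the third atom is given by $p^2=K^2+16n/3$, and
\begin{equation}
v_n\to\frac{16}{3p^2},\qquad
\sum_n\int\frac{dK}{2\pi}\to\frac{3\pi}{4}\int\frac{d^3p}{(2\pi)^3}.
\label{eq:dictionary}
\end{equation}
The incident wave $2\pi\delta(K)\delta_{n0}$ thus corresponds to $\frac{4}{3\pi}(2\pi)^3\delta(\mathbf p)$.

In free space and at zero energy, the STM equation with the incident wave $(2\pi)^3\delta(\mathbf p)$ is, for $0<p\ll p_c$,
\begin{multline}
-\frac{f(p)}{2a}=\Big(-\frac{\sqrt3}{4}p+\frac{3r_e}{16}p^2\Big)f(p)\\
+\int_{p'<p_c}\frac{d^3p'}{(2\pi)^3}\frac{4\pi f(p')}{p^2+p'^2+\mathbf p\cdot\mathbf p'}+\Gamma(p_c).
\label{eq:STM3D}
\end{multline}
The constant $\Gamma$ collects the effect of all momenta above the cut-off $p_c\ll1/|a|$. It includes the region where the three atoms are within the range of the forces. By convention, the first iterate $-8\pi a/p'^2$ is integrated up to infinity and is not counted in $\Gamma$, since its counterpart is already contained in $I$.

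The iteration of Eq.~\eqref{eq:STM3D} requires two integrals. With $\mathcal D=p^2+p'^2+\mathbf p\cdot\mathbf p'$, they are
\begin{align}
\int\frac{d^3p'}{(2\pi)^3}\frac{1}{p'^2\mathcal D}&=\frac{1}{12p},\label{eq:int1}\\
\int_{p'<p_c}\frac{d^3p'}{(2\pi)^3}\frac{1}{p'\mathcal D}&=\frac{1}{2\pi^2}\Big[\ln\frac{p_c}{p}+1-\frac{\pi}{2\sqrt3}\Big].
\end{align}
With $w=4\pi/3-\sqrt3$ and $\beta=1-7\sqrt3\pi/24$, one finds
\begin{multline}
f(p)=(2\pi)^3\delta(\mathbf p)-\frac{8\pi a}{p^2}+\frac{4\pi wa^2}{p}\\
+16wa^3\Big(\ln\frac{p}{p_c}-\beta\Big)+3\pi a^2r_e-2a\Gamma+\dots
\label{eq:f3D}
\end{multline}

The singular part of the three-body wavefunction is $-8\pi a\sum_if(p_i)/\sum_ip_i^2$, where the $\mathbf p_i$ are the atomic momenta. The hypervolume is defined by the expansion of this quantity, in Eqs.~(3) and (40b) of Ref.~\cite{Tan08}. That definition states that the second line of Eq.~\eqref{eq:f3D} equals $16wa^3\ln(p|a|)+D/(12\pi a)$. Therefore
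\begin{equation}
\Gamma=-\frac{D}{24\pi a^2}+\frac{3\pi}{2}ar_e-8wa^2\big[\ln(p_c|a|)+\beta\big].
\label{eq:Gamma}
\end{equation}

Let us return to the waveguide. The amplitude $\tau$ is the matrix element of $V$ between $\tilde f$ and the exact solution. In the channels $n>M$, the bra $\langle\tilde f|V$ is $v_n$. Once the term $\kappa v_n$ counted in $I$ is removed, the exact solution is $4/(3\pi)$ times the corresponding part of the free-space one. By Eq.~\eqref{eq:dictionary}, these channels add $4\Gamma/(3\pi)$ to $\tau$. Corrections involving powers of $M$ cancel between the two regions, since $M$ is arbitrary.

Equations \eqref{eq:dictionary} and \eqref{eq:int1} also give $(Vv)_n\to4w/(3p)$. The summand of Eq.~\eqref{eq:tn} is then proportional to $1/p^3$, and $t_n\simeq4w/(3\pi n)$. The corrections to the free-space limit are of relative order $1/p$, so that the following limit exists:
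\begin{equation}
C_1=\lim_{M\to\infty}\Big[\sum_{n=0}^Mt_n-\frac{4w}{3\pi}\ln M\Big].
\label{eq:C1}
\end{equation}

The condition $n\le M$ defines a cylinder of radius $\sqrt{16M/3}$ in momentum space. The average of $-\ln\sin\theta$ over the sphere is $1-\ln2$. For an integrand in $1/p^3$, the cylinder is thus equivalent to a sphere with $\ln p_c=1+\ln\sqrt{4M/3}$. With $a\simeq-\kappa/2$, the sum $\kappa^2\sum_nt_n$ in Eq.~\eqref{eq:tau} has to be replaced by
\begin{multline}
\kappa^2\sum_{n=0}^Mt_n+\frac{4\Gamma}{3\pi}=-\frac{2D}{9\pi^2\kappa^2}-\kappa r_e\\
+\kappa^2\Big[C_1-\frac{8w}{3\pi}\Big(\ln\frac{|\kappa|}{\sqrt3}+1+\beta\Big)\Big].
\label{eq:matched}
\end{multline}
The dependence on $M$ cancels, as it should.

\section{Three-body scattering length}
\label{sec:a3}

Equations \eqref{eq:tau} and \eqref{eq:matched} give
\begin{equation}
\tau=\lambda(q)+\frac{2\sqrt3}{\pi}\kappa^2\ell^2(\Phi-\ln q)+O(\kappa^3).
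\label{eq:tau-final}
\end{equation}
With the units restored,
\begin{equation}
\lambda(q)=\ell+c_1\epsilon+\lambda_2\epsilon^2+\frac{\mathcal L}{12}q^2a_\perp^2,
\label{eq:lambda}
\end{equation}
where
\begin{align}
c_1&=I-\frac{3}{16}\zeta(3/2)\simeq0.476,\\
\lambda_2&=c_2-\frac{8w}{3\pi}\ln|\epsilon|+\frac{r_e}{8a}-\frac{D}{72\pi^2a^4},\\
c_2&=C_0+C_1+\frac{2\mathcal L}{3}+\frac{\sqrt3}{\pi}\ell^2\ln3\nonumber\\
&\quad-\frac{8w}{3\pi}\Big(2-\frac{\ln3}{2}-\frac{7\sqrt3\pi}{24}\Big).
\end{align}
The constant $c_2$ is a pure number, defined by the convergent expressions \eqref{eq:C0} and \eqref{eq:C1}. It has not been evaluated numerically here. It enters only in combination with $D$, and it drops out of Eqs.~\eqref{eq:ratio-a3} and \eqref{eq:relation} below.

The inverse of Eq.~\eqref{eq:tau-final} is $1/\lambda+\frac{2\sqrt3}{\pi}\kappa^2(\ln q-\Phi)$, which has exactly the form of Eq.~\eqref{eq:tau-zr}. Up to the rod phases, the waveguide is thus equivalent to the zero-range model with the two-body scattering length $1/\kappa$ and the strength
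\begin{equation}
g_3(\Lambda=1/a_\perp)=-\frac{6\hbar^2}{m}\epsilon^2\big[\lambda(q)+O(\epsilon^3)\big].
\label{eq:g3-result}
\end{equation}
Equivalently, the three-body scattering length is given by
\begin{multline}
\ln\frac{e^\gamma a_3}{2a_\perp}=\frac{\pi}{2\sqrt3\,\ell}\bigg[\frac1{\epsilon^2}-\frac{c_1}{\ell\epsilon}+\frac{c_1^2}{\ell^2}-\frac{\lambda_2}{\ell}\\
-\frac{\mathcal L}{12\ell}\frac{q^2}{\kappa^2}\bigg]+O(\epsilon).
\label{eq:a3}
\end{multline}
The remainder vanishes with $\epsilon$, so that $a_3$ itself is determined, and not only the leading term of its logarithm. With rounded coefficients,
\begin{equation}
a_3\simeq\mathcal A\,a_\perp|\epsilon|^{22.85}\exp\Big(\frac{3.152}{\epsilon^2}-\frac{5.218}{\epsilon}-0.2444\frac{q^2}{\kappa^2}\Big).
\end{equation}
The constant $\mathcal A$ is read from Eq.~\eqref{eq:a3} and depends only on $r_e/a$ and $D/a^4$.

The term $\ell$ in Eq.~\eqref{eq:g3-result} is the Born value of Refs.~\cite{Maz08,Pri19}. The term in $D$ adds $4\hbar^2D/(3\pi^2ma_\perp^4)$ to $g_3$. This is the average of the potential $(\hbar^2D/m)\,\delta(\mathbf r_{12})\delta(\mathbf r_{13})$ over the transverse ground state, which checks the normalization of the matching.

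The excited channels are essential beyond the Born approximation. The single-channel equation of Refs.~\cite{Pri18a,Pri19} keeps only $n=0$ and neglects $B$. It would replace $c_1$ by $\langle h_0|h_0\rangle-2\,\mathrm{Li}_{3/2}(1/4)\simeq-0.51$, which has the opposite sign.

\section{Trimers near the dimer threshold}
\label{sec:trimers}

In this section $a<0$ and $D$ is real. The resolvent $G$ has a pole at the McGuire trimer, $q=2\kappa$, where $F=e^{-2\kappa|Z|}$. It has a second pole, in the variable $s=\sqrt{q^2/\kappa^2-1}$, at the atom-dimer threshold, where $F=2e^{-\kappa|Z|}-1$ \cite{Pri18a}. Near these points the series \eqref{eq:series} must be resummed.

Let us write $G=|f\rangle\langle f|/\Delta+G'$, where $\Delta$ is proportional to $q-2\kappa$ or to $s$, and $G'$ is regular. Since $\langle\chi|f\rangle=1/(3\kappa)$ at the pole, the pole term of $\Phi$ is $\Phi_p=\pi/(2\sqrt3\kappa^2\Delta)$. The repeated pole terms form a geometric series. A bound state thus occurs when $\Delta=\langle f|T'|f\rangle$, where $T'$ is the series \eqref{eq:series} built with $G'$.

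The expansion \eqref{eq:second} holds on a circle around the pole. By Cauchy's formula it also holds for the regular part, with $\Phi$ replaced by $\Phi-\Phi_p$. The bound-state condition is then
\begin{equation}
\frac{\pi}{2\sqrt3\kappa^2\Phi_p}=\lambda+\frac{2\sqrt3}{\pi}\kappa^2\ell^2(\Phi-\Phi_p-\ln q)+O(\kappa^3).
\label{eq:pole}
\end{equation}
To the same accuracy, this is the zero-range condition $\ln(e^\gamma qa_3/2)=\Phi$, with $a_3$ taken at the energy of the trimer.

The expansions of Eq.~\eqref{eq:Phi} at the two poles are
\begin{align}
\Phi&=\frac{\pi}{\sqrt3(x-1)}+\frac{11\pi}{18\sqrt3}-\frac13+O(x-1),\\
\Phi&=\frac{\pi}{3s}-\frac{8\pi}{9\sqrt3}-\frac13+O(s).
\end{align}
Equation \eqref{eq:pole} then gives the binding wavenumbers $q_0$ and $q_1$ of the two trimers, up to terms $O(\epsilon^5)$:
\begin{multline}
\frac{q_0}{2\kappa}-1=2\epsilon^2\lambda(2\kappa)\\
+\frac{4\sqrt3}{\pi}\ell^2\epsilon^4\Big[\frac{11\pi}{18\sqrt3}-\frac13-\ln(2\epsilon)\Big],
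\label{eq:q0}
\end{multline}
\begin{multline}
\sqrt{\frac{q_1^2}{\kappa^2}-1}=\frac{2}{\sqrt3}\epsilon^2\lambda(\kappa)\\
-\frac{4}{\pi}\ell^2\epsilon^4\Big[\frac{8\pi}{9\sqrt3}+\frac13+\ln\epsilon\Big].
\label{eq:q1}
\end{multline}
For $\lambda=\ell$, the first terms are the laws of Refs.~\cite{Pri18a,Gui18,Nis18,Pri19}. The first correction multiplies both expressions by $1+1.655\,\epsilon$. At $\epsilon=0.1$ this correction alone raises the binding energy of the excited trimer, measured from the atom-dimer threshold, by about one third.

No energy-independent value of $a_3$ reproduces both Eqs.~\eqref{eq:q0} and \eqref{eq:q1}. Suppose that each trimer is fitted with the zero-range model, using the exact dimer energy. Equation \eqref{eq:a3} shows that the two fitted lengths satisfy
\begin{equation}
\lim_{\epsilon\to0}\frac{a_3(q_1)}{a_3(q_0)}=\exp\left[\frac{\pi\,\mathrm{Li}_2(1/4)}{8\sqrt3\,\ln^2(4/3)}\right]\simeq2.08 .
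\label{eq:ratio-a3}
\end{equation}

Finally, $c_1$, $c_2$, $r_e$, $D$ and $\ln\epsilon$ all cancel in the ratio of Eqs.~\eqref{eq:q1} and \eqref{eq:q0}:
\begin{multline}
\frac{\sqrt{3(q_1^2/\kappa^2-1)}}{q_0/(2\kappa)-1}=1-\bigg[\ell\Big(3-\frac{2\sqrt3}{\pi}\ln2\Big)\\
+\frac{\mathcal L}{4\ell}\bigg]\epsilon^2+O(\epsilon^3).
\label{eq:relation}
\end{multline}
The bracket equals $0.876$. A pseudo-potential with a constant $a_3$ gives only its first term, $0.643$. Equation \eqref{eq:relation} relates the energies of the dimer and of the two trimers to the trap frequency alone.

\section{Conclusion}

The three-body pseudo-potential has been matched with the 3D problem in a harmonic waveguide two orders beyond the Born approximation. This fixes the 1D three-body scattering length, including its prefactor, in terms of $a$, $r_e$, $D$ and one explicit constant that remains to be evaluated numerically. The equivalence between the waveguide and the zero-range model survives at the first order beyond the Born approximation, provided that the atoms are treated as rods. At the second order it also requires an energy-dependent $a_3$, with a universal slope. The relation \eqref{eq:relation} isolates this effect and can be compared with a solution of the 3D problem without any adjustable parameter.

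\end{document}
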